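# A short proof of the Jaksztas–Zinsmeister theorem on the dimension of Julia sets at period-doubling parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaksztas and Zinsmeister determined the asymptotics of the derivative of the Hausdorff dimension of the Julia set of $z^2+c$ at every real parabolic parameter with two petals. We give a short proof of their full theorem. An operator identity writes the derivative as a single series, and Cauchy's estimate in the parameter evaluates its terms.

## 1. Introduction

For real $c$, let $d(c)$ be the Hausdorff dimension of the Julia set of $f_c(z)=z^2+c$.

**Theorem** (Jaksztas–Zinsmeister [JZ]). *Suppose that $c_0\in\mathbb R$ and that $f_{c_0}$ has a parabolic cycle with two petals. Put $D=d(c_0)$.*

1. *If $D<4/3$, there are $K^+>K^->0$ such that*
$$\lim_{c\to c_0^\pm}\frac{d'(c)}{|c-c_0|^{3D/2-2}}=-K^\pm .$$
2. *If $D=4/3$, there is $K>0$ such that*
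$$\lim_{c\to c_0}\frac{d'(c)}{-\log|c-c_0|}=-K .$$
3. *If $D>4/3$, then $d'(c)$ has a finite limit as $c\to c_0$, and $d$ is differentiable at $c_0$.*

**Previous work.** Continuity of $d$ was proved by Bodart and Zinsmeister [BZ] from the left at $1/4$, and by McMullen [Mc] for radial approach to general parabolic parameters. Havard and Zinsmeister [HZ] found the order of growth of $d'$ at $1/4$. Jaksztas [J1, J2] treated the two sides of $-3/4$, assuming $d(-3/4)<4/3$.

To my knowledge, the proof in [JZ] is the only one of the general theorem. It differentiates the holomorphic motion of the Julia set and integrates the result over cylinders cut out by external rays. The arXiv version has some fifty intermediate statements, many of which rest on estimates from [J1, J2] and on the perturbed Fatou coordinates of Buff and Tan Lei. The later paper [J3] uses the same scheme.

**What is new.** The proof is new; the statement is not. It rests on three simplifications.

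* We differentiate the transfer operator acting on a fixed function in the plane. No conjugacy between Julia sets appears.
* One smooth cutoff turns the derivative into the series (10). No partition is needed, the invariant measure is never estimated near the cycle, and the points of the cycle need not be compared with one another.
* The elementary estimate for $n$ iterates near the parabolic point holds for complex parameters in a strip of width about $1/n$. Cauchy's estimate then gives all the parameter derivatives.

We use no lemma of [HZ, J1, J2, J3, JZ]. The continuity of $d$ at $c_0$ is proved along the way.

## 2. Notation and classical facts

Let $\Omega$ be the parabolic cycle and $k$ its period. It attracts the real critical orbit, so it is real and its multiplier is $\pm1$. There is only one cycle of petals, so having two petals means that the multiplier is $-1$.

**(F1) Period doubling** ([DH]; see also [LSS]). The multiplier $\lambda(c)$ of the continued cycle satisfies $\lambda'(c_0)>0$. For real $c\ne c_0$ near $c_0$, the map $f_c$ has an attracting cycle.

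We use the parameter $\delta$ defined by $\lambda(c)=-e^{-\delta}$, so that $\delta\sim\lambda'(c_0)(c-c_0)$. It is small, and it is real unless stated otherwise.

Put $F=F_\delta=f_c^k$ and $t(\delta)=d(c)$. Let $J_\delta$ be the Julia set and $P_\delta$ the closure of $\{f_c^n(0):n\ge1\}$. The set $P_\delta$ is countable and compact, $P_0\cap J_0=\Omega$, and $P_\delta\cap J_\delta=\emptyset$ for $\delta\ne0$. Since $J_\delta$ is connected, $1\le t(\delta)\le2$.

Define the transfer operator
$$L_{\delta,t}v(z)=\sum_{F_\delta(y)=z}|F_\delta'(y)|^{-t}v(y).$$
Write $\nu(v)=\int v\,d\nu$. A probability measure $\nu$ on $J_\delta$ is *conformal of exponent $t$* if $\nu(L_{\delta,t}v)=\nu(v)$ for all continuous $v$. Such a measure has full support in $J_\delta$.

**(F2) Flower theorem and Fatou components** [Mi]. At each point of $\Omega$, the set $J_0$ is tangent to the repelling directions. Every $F_0$-orbit outside $J_0$ tends either to $\infty$, or to a point of $\Omega$ tangentially to an attracting direction.

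**(F3) Hyperbolic maps** [Ru, Su]. For $\delta\neq0$, the map $F_\delta$ is expanding on $J_\delta$, the set $J_\delta$ varies continuously, and $t(\delta)$ is real-analytic. There is a unique conformal measure $\nu_\delta$ of exponent $t(\delta)$. By uniqueness, $\nu_\delta$ is weakly continuous in $\delta\ne0$.

**(F4) Parabolic maps** ([DU1, DU2, ADU]; see also [Mc, §6]). Among the conformal measures of all exponents on $J_0$, exactly one gives no mass to $\Omega$. This measure $\nu_0$ has exponent $D$. Up to a constant factor, there is only one $\sigma$-finite $F_0$-invariant measure equivalent to $\nu_0$.

**(F5) Zdunik's theorem** [Zd]. We have $D>1$.

We often omit the subscripts $\delta$ and $t=t(\delta)$. Constants $C$ do not depend on $\delta$, $n$ or $z$.

## 3. The local estimate

Fix $\alpha\in\Omega$. For small complex $\delta$, let $g=g_\delta$ be the branch of $F_\delta^{-1}$ near $\alpha$ that fixes the continuation of $\alpha$.

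The multiplier $-e^\delta$ of $g$ differs from its own square, so a quadratic change of coordinate removes the quadratic term of $g$. Thus, in a coordinate $\zeta$ depending holomorphically on $\delta$,
$$g(\zeta)=-e^{\delta}\zeta\,\bigl(1-b(\delta)\zeta^2+O(\zeta^3)\bigr).$$
Here $b(0)\ne0$ because there are exactly two petals. After rescaling $\zeta$, we have
$$g(\zeta)^{-2}=e^{-2\delta}\zeta^{-2}+1+\epsilon(\delta,\zeta),\qquad
\frac{dg}{d\zeta}=e^{-2\delta}\Bigl(\frac{g(\zeta)}{\zeta}\Bigr)^3\bigl(1+\gamma(\delta,\zeta)\bigr),\tag{1}$$
where $\epsilon=O(\zeta)$ and $\gamma=O(\zeta^3)$ are holomorphic. The second formula is the derivative of the first.

The first formula also shows that $F$ acts on $w=-\zeta^{-2}$ by $w\mapsto e^{2\delta}w+1+\tilde\epsilon$, with $\tilde\epsilon=O(|\zeta|+|\delta|)$. Fix a small $\rho>0$ such that $|\epsilon|,|\tilde\epsilon|\le1/4$ for $|\zeta|\le2\rho$ and small $\delta$. Using the coordinate at $\delta=0$, define the repelling and attracting sectors
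$$S_\alpha^\pm=\{z:\ 0<|\zeta(z)|<\rho,\ \ |\arg(\pm\zeta(z)^2)|<1/2\}.$$
Finally, put
$$\Lambda(u)=e^{-u/2}\Bigl(\frac{u}{\sinh u}\Bigr)^{3/2}.$$
From now on, primes on $g^n$ and $\zeta$ denote derivatives in $z$.

**Lemma 1.** *Let $E\subset S_\alpha^+$ be compact. For small real $\delta$, all iterates $g^n$ are defined on $E$, and on $E$, for $n\ge1$,*
$$|g^n-\alpha|+n^{-1}|\partial_\delta g^n|\le C(1/n+|\delta|)^{1/2},\tag{2}$$
$$|(g^n)'|+n^{-1}|\partial_\delta (g^n)'|\le Cn^{-3/2}e^{-n|\delta|/2}.\tag{3}$$
*There is a continuous function $\psi>0$ on $E$ such that, if $n\to\infty$ and $n\delta\to u\in\mathbb R$, then uniformly on $E$*
$$n^{3/2}|(g^n)'|\to\psi\,\Lambda(u),\qquad n^{-1}\partial_\delta\log|(g^n)'|\to\Lambda'(u)/\Lambda(u).\tag{4}$$
*If instead $E\subset S^-_\alpha$, then $|F^n-\alpha|\le C(1/n+|\delta|)^{1/2}$ on $E$.*

*Proof.* Take $\eta>0$ small. Given $n$, allow complex $\delta$ with $|\delta|\le2\eta$ and $|\operatorname{Im}\delta|\le1/(4n)$. For $z\in E$ and $j\le n$, put
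$$\zeta_j=\zeta(g^jz),\qquad w_j=\zeta_j^{-2},\qquad x=\operatorname{Re}\delta,\qquad s_j=\sum_{0\le i<j}e^{-2ix}.$$
Then $|\arg w_0|<1/2$ and $\rho^{-2}<|w_0|\le C$.

*The orbit.* As long as $|\zeta_0|,\dots,|\zeta_{j-1}|\le2\rho$, formula (1) gives
$$w_j=e^{-2j\delta}w_0+\sum_{0\le i<j}e^{-2i\delta}\bigl(1+\epsilon(\delta,\zeta_{j-1-i})\bigr).\tag{5}$$
Every term has argument in $[-1,1]$, and $\frac34\cos1>\frac13$. Taking real parts, we get
$$3|w_j|\ge e^{-2j|\delta|}|w_0|+s_j,\qquad s_j\ge\frac{1-e^{-2j|\delta|}}{2|\delta|}\ge\frac{j}{1+2j|\delta|}.$$
(The middle fraction means $j$ when $\delta=0$.) For $2|\delta|\le\rho^2$ this gives $3|w_j|\ge\rho^{-2}$, so $|\zeta_j|<2\rho$. By induction, (5) holds for all $j\le n$, and
$$|\zeta_j|^2\le 3/s_j\le3(1/j+2|\delta|)\qquad(1\le j\le n).\tag{6}$$
This gives the bound on $|g^n-\alpha|$ in (2). The only property of $\epsilon$ used so far is $|\epsilon|\le1/4$, so the same argument proves the assertion about $F^n$.

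*The derivative.* By (1) and the chain rule,
$$(g^n)'(z)=\frac{\zeta'(z)}{\zeta'(g^nz)}\;e^{-2n\delta}\,\frac{\zeta_n^3}{\zeta_0^3}\;\prod_{j<n}\bigl(1+\gamma(\delta,\zeta_j)\bigr).\tag{7}$$
By (6), the product has modulus at most $C\exp(Cn|\delta|^{3/2})$. Also $s_n\ge\frac12\int_0^ne^{-2xy}dy$, so
$$|e^{-2n\delta}\zeta_n^3|\le Cn^{-3/2}\Lambda(nx)\le Cn^{-3/2}e^{-3n|x|/4}.$$
Since $n|x|\ge n|\delta|-1/4$, this gives the bound on $|(g^n)'|$ in (3) when $\eta$ is small.

Both bounds have been proved for complex $\delta$. Cauchy's estimate on the disc of radius $\eta/n$ about a real $\delta\in(-\eta,\eta)$ now gives the rest of (2) and (3).

*The limit.* Let $\delta=u/n$, with $u$ in a bounded part of the strip $|\operatorname{Im}u|\le1/4$, and let $n\to\infty$. By (6), $|\zeta_j|\le Cj^{-1/2}$ for $1\le j\le n$. Hence (5) gives
$$w_n/n\to\int_0^1e^{-2uy}\,dy=e^{-u}\,\frac{\sinh u}{u}.$$
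The $j$-th factor of the product in (7) is $1+O(j^{-3/2})$. So the product tends to the infinite product for $\delta=0$, which is continuous and nonzero on $E$. Squaring (7), we obtain
$$n^3\bigl((g_{u/n}^n)'(z)\bigr)^2\to\Psi(z)\,e^{-u}(u/\sinh u)^3$$
uniformly in $z$ and $u$, with $\Psi$ continuous and nonzero. These functions are holomorphic in $u$ and the limit has no zeros, so their logarithmic derivatives in $u$ converge too. This proves (4), with $\psi=|\Psi|^{1/2}$. ∎

**Corollary 2.** *Any neighbourhood of $J_0$ contains $J_\delta$ for small $\delta$. The same holds for $P_0$ and $P_\delta$.*

*Proof.* Let $z\notin J_0$. By (F2), some $F_0$-iterate of $z$ has modulus greater than $3$ or lies in some $S_\alpha^-$. Both conditions are open. By Lemma 1, there is therefore a fixed neighbourhood of $z$ in which, for small $\delta$, either all $F_\delta$-orbits escape or all are bounded. This neighbourhood misses $J_\delta$, and the first claim follows by compactness.

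For the second, apply the last assertion of Lemma 1 to the tails of the orbits of the finitely many critical values of $F_\delta$, and use continuity for their initial segments. ∎

## 4. Splitting the transfer operator

Separating the neutral branch of a transfer operator is a familiar form of inducing; see for example [Rg]. We do it with a smooth cutoff.

Let $S^+=\bigcup_\alpha S^+_\alpha$, and let $g$ now denote the local inverse branch near every point of $\Omega$. By (F2), we can choose a union $B$ of small closed discs centred at the points of $\Omega$ such that $J_0\cap B\subset S^+\cup\Omega$.

Fix a smooth function $\theta:\mathbb C\to[0,1]$ that equals $1$ on an open neighbourhood $U$ of $\Omega$, has support in $g_0(\operatorname{int}B)$, and vanishes at some point of $J_0\cap S^+$. Put
$$Gv=L(\theta v),\qquad Rv=L((1-\theta)v),\qquad \sigma_\delta=(1-\theta)\nu_\delta .$$
Thus $L=G+R$. For small $\delta$ we have $\operatorname{supp}\theta\subset g_\delta(\operatorname{int}B)$, so only the branch $g$ contributes to $G$:
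$$G^nv=\Theta_n\,|(g^n)'|^t\;v\circ g^n,\qquad \Theta_n=\prod_{j=1}^n\theta\circ g^j.\tag{8}$$
This function vanishes near any point $z$ for which one of $z,\dots,g^{n-1}z$ lies outside $\operatorname{int}B$. We use (8) in two ways.

*Uniformly in $\delta$.* Fix a compact neighbourhood $E\subset S^+$ of $(J_0\cap B)\setminus U$. By Corollary 2, the measures $\sigma_\delta$ are carried by the fixed closed set
$$X=E\cup(\mathbb C\setminus\operatorname{int}B).$$
For $n\ge1$, the function (8) vanishes on $X\setminus E$, and Lemma 1 applies on $E$. By (2), there is $j_0$ such that $g^j(E)\subset U$ for all $j>j_0$ and small $\delta$. Thus $\Theta_n=\Theta_{j_0}$ on $E$ for $n\ge j_0$. In particular, $|\partial_\delta\Theta_n|\le C$ on $E$.

*For fixed $\delta\ne0$.* If $v$ is smooth near $J_\delta$, then $G^nv$ and $\nabla G^nv$ tend to zero exponentially fast, uniformly on $J_\delta$. Indeed, $|(g^n)'|$ does so by (F3). Moreover, by the chain rule, the gradients of $\Theta_n$, $\log|(g^n)'|$ and $v\circ g^n$ are $O(\sum_{j\le n}|(g^j)'|)$, which is bounded in $n$.

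Conformality gives $\nu(v)=\sigma(v)+\nu(Gv)$. Iterating, and using $G^n1\to0$, we get for continuous $v$
$$\nu_\delta(v)=\sum_{n\ge0}\sigma_\delta(G^nv)\qquad(\delta\neq0).\tag{9}$$

The next lemma is known. As in [BZ, Mc], the point is that no mass concentrates on the cycle.

**Lemma 3.** *As $\delta\to0$, we have $t(\delta)\to D$ and $\nu_\delta\to\nu_0$ weakly.*

*Proof.* Let $(t_*,\nu_*)$ be a limit point of $(t(\delta),\nu_\delta)$. By Corollary 2, $\nu_*$ is a conformal measure on $J_0$ of exponent $t_*$. By (3) and $t\ge1$, the terms of (9) are $O(n^{-3/2})$ uniformly in $\delta$. Passing to the limit gives
$$\nu_*(v)=\sum_{n\ge0}\nu_*\bigl((1-\theta)\,G_{0,t_*}^nv\bigr).$$
This is an identity between measures, so we may take $v=\mathbf 1_\Omega$. Every term then vanishes, because $G^n\mathbf 1_\Omega$ is zero off $\Omega$ and $\theta=1$ on $\Omega$. Hence $\nu_*(\Omega)=0$, and (F4) gives $(t_*,\nu_*)=(D,\nu_0)$. ∎

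**Lemma 4.** *For all small $\delta$, including $\delta=0$, there are positive smooth functions $h_\delta$ on $\mathbb C\setminus P_\delta$ with $Lh_\delta=h_\delta$, such that $h_\delta\to h_0$ in $C^1_{\rm loc}(\mathbb C\setminus P_0)$ as $\delta\to0$.*

*Proof.* Every branch $\phi$ of $F^{-n}$ is univalent on the disc of radius $\operatorname{dist}(z,P_\delta)$ about $z$. Write $|\phi'|^t=q\bar q$ with $q=(\phi')^{t/2}$. By Koebe's theorem, $|q|\le12|q(z)|$ on the disc of half that radius. Apply Cauchy's estimate to $q$ and sum over the branches. This shows that $h=L^n1$ satisfies
$$|\partial_z^i\partial_{\bar z}^jh(z)|\le144\;i!\,j!\,\Bigl(\frac{2}{\operatorname{dist}(z,P_\delta)}\Bigr)^{i+j}h(z)\qquad(i,j\ge0).\tag{$*$}$$
These inequalities pass to positive linear combinations and to limits, and they imply real-analyticity. They also bound $\nabla\log h$ locally. Since $\mathbb C\setminus P_\delta$ is connected, the values of $h$ on any compact subset are uniformly comparable. Hence positive functions satisfying $(*)$, normalised at one point, form a precompact family in $C^\infty_{\rm loc}$, with positive limits.

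Let $\delta\neq0$. Since $\nu_\delta(L^n1)=1$, the functions $L^n1$ are locally bounded away from $0$ and $\infty$, uniformly in $n$. A limit point $h_\delta$ of the averages $\frac1N\sum_{n<N}L^n1$ then satisfies $(*)$ and $Lh_\delta=h_\delta$. Normalise it by $h_\delta(z_*)=1$, where $z_*\in J_0\setminus\Omega$ is fixed.

By $(*)$ and Corollary 2, every sequence $\delta\to0$ has a subsequence along which $h_\delta$ converges in $C^\infty_{\rm loc}(\mathbb C\setminus P_0)$. The limit $h_0$ is positive and real-analytic, and $L_{0,D}h_0=h_0$ by Lemma 3. So $h_0\nu_0$ is a $\sigma$-finite invariant measure equivalent to $\nu_0$.

By (F4), continuity and the normalisation, any two such limits agree on $J_0\setminus\Omega$. This set has dimension $D>1$, whereas the zero set of a nonzero real-analytic function on a plane domain has dimension at most $1$. Hence the limit is unique. ∎

## 5. A series for the derivative

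Let $\partial$ stand for $\partial_\delta$ or $\partial_t$. In expressions such as $(\partial L)v$ or $(\partial G^n)v$, only the operator is differentiated, with $\delta$ and $t$ as independent variables. The result is then evaluated at $t=t(\delta)$.

Put $r_\delta=Rh_\delta$. The functions $(1-\theta)h_\delta$, taken to be zero on $U$, converge in $C^1$ on a fixed neighbourhood of $J_0$ as $\delta\to0$. Since $J_0$ contains no critical value, it follows that near $J_0$
$$r_\delta\to r_0\ \text{ in }C^1,\qquad (\partial R)h_\delta\to(\partial R)h_0\ \text{ uniformly}.$$
Only values near $J_\delta$ will matter. So, after multiplying by a fixed cutoff, we may regard $r_\delta$ as converging in $C^1(\mathbb C)$. For $\alpha\in\Omega$ we have $r_0(\alpha)>0$, because $\theta$ vanishes at the $F_0$-preimages of $\alpha$ other than $\alpha$ itself.

**Lemma 5.** *For $\delta\ne0$,*
$$\chi(\delta)\,t'(\delta)=\sum_{n\ge0}a_n(\delta),\tag{10}$$
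*where*
$$\chi=\nu(h\log|F'|),\qquad a_0=\nu\bigl((\partial_\delta R)h\bigr),\qquad a_n=\sigma\bigl((\partial_\delta G^n)r\bigr)\quad(n\ge1).$$
*As $\delta\to0$, each $a_n(\delta)$ has a finite limit, and $\chi(\delta)$ has a limit $\chi_0\in(0,\infty)$.*

*Proof.* Fix $\delta\ne0$ and write $h=h_\delta$. For $\delta'$ near $\delta$, the set $J_{\delta'}$ lies in the domain of $h$. Conformality of $\nu_{\delta'}$ and the equation $Lh=h$ give
$$\nu_{\delta'}\bigl(L_{\delta',t(\delta')}h-L_{\delta,t(\delta)}h\bigr)=\nu_{\delta'}(h)-\nu_{\delta'}(h)=0 .$$
Divide by $\delta'-\delta$ and let $\delta'\to\delta$. Since $\nu((\partial_tL)h)=-\chi$, we get
$$\chi\,t'=\nu\bigl((\partial_\delta L)h\bigr).$$

Next, $h=r+Gh$, so $h=\sum_{j\ge0}G^jr$ on $J_\delta$, with exponential convergence of values and gradients. By (9),
$$\nu\bigl((\partial G)h\bigr)=\sum_{i,j\ge0}\sigma\bigl(G^i(\partial G)G^jr\bigr).$$
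This double series converges absolutely, because $(\partial G)v$ involves only $v$ and $\nabla v$. Group the terms with $i+j=n-1$ and use the Leibniz rule to get
$$\nu\bigl((\partial L)h\bigr)=\nu\bigl((\partial R)h\bigr)+\sum_{n\ge1}\sigma\bigl((\partial G^n)r\bigr).\tag{11}$$
For $\partial=\partial_\delta$, this proves (10).

Each term on the right of (11) converges as $\delta\to0$, by Lemma 3 and the convergence of $r_\delta$ and $(\partial R)h_\delta$. For $\partial=\partial_t$, formulas (8) and (3) give, on $E$,
$$|(\partial_tG^n)r|\le C\,|(g^n)'|^t\,\bigl|\log|(g^n)'|\bigr|\le C|(g^n)'|^{3/4}\le Cn^{-9/8}.$$
By dominated convergence, $\chi$ has a finite limit $\chi_0$.

To see that $\chi_0>0$, use the invariance of the measure $h\nu$ to write
$$t\chi=\nu(W),\qquad W=h\,\log\frac{|F'|^t\;h\circ F}{h}.$$
We have $W>0$ wherever it is defined, also for $\delta=0$, since $h(Fy)=Lh(Fy)>|F'(y)|^{-t}h(y)$. On a small disc about a point of $J_0\setminus F_0^{-1}(\Omega)$, the function $W$ converges uniformly as $\delta\to0$, so it stays bounded below by a positive constant. By Lemma 3, so does the $\nu_\delta$-measure of that disc. Hence $\chi_0>0$. ∎

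Now put
$$p=2-\tfrac32D,\qquad H=-(\Lambda^D)',\qquad b_n(\delta)=n^{1-p}a_n(\delta)\quad(n\ge1).$$

**Lemma 6.** *We have $|b_n(\delta)|\le Ce^{-n|\delta|/4}$. There is $\kappa>0$ such that $b_n(\delta)\to-\kappa H(u)$ whenever $n\to\infty$ and $n\delta\to u\in\mathbb R$.*

*Proof.* Differentiating (8) gives, on $E$,
$$(\partial_\delta G^n)r=|(g^n)'|^t\Bigl[\,t\,\Theta_n\,r(g^n)\,\partial_\delta\log|(g^n)'|+\Theta_n\nabla r(g^n)\cdot\partial_\delta g^n+r(g^n)\,\partial_\delta\Theta_n\Bigr].\tag{12}$$
By (2), (3) and $t\ge1$,
$$|a_n|\le Cn^{1-3t/2}e^{-n|\delta|/2}.$$

We first replace $t$ by $D$ in the exponent. The last bound and Lemma 5 give
$$|t'(\delta)|\le C\sum_{n\ge1}n^{-1/2}e^{-n|\delta|/2}\le C|\delta|^{-1/2}.$$
Since $t$ is continuous at $0$, the number $\tau=\frac32|t-D|$ is $O(|\delta|^{1/2})$. Thus $|\delta|^{-\tau}\to1$. From
$$1\le n^\tau\le|\delta|^{-\tau}(1+n|\delta|)^\tau$$
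we get $n^\tau\le C(1+n|\delta|)$, which proves the bound on $b_n$. We also get $n^\tau\to1$ when $\delta\to0$ with $n\delta$ bounded.

Now multiply (12) by $n^{3t/2-1}$, and let $n\to\infty$ and $n\delta\to u$. The last two terms in the bracket are $o(n)$, by (2) and $|\partial_\delta\Theta_n|\le C$. By (4), the product therefore converges uniformly on $X$ to $-H(u)\Phi$, where
$$\Phi=r_0(\alpha)\,\psi^D\prod_{j\ge1}\theta\circ g_0^j\ \text{ on }E\cap S^+_\alpha,\qquad \Phi=0\ \text{ on }X\setminus E.$$
The function $\Phi\ge0$ is continuous on $X$, by this uniform convergence and $H(0)=D/2\neq0$. Lemma 3 now gives $b_n\to-\kappa H(u)$ with $\kappa=\sigma_0(\Phi)$.

It remains to show that $\kappa>0$. Take a point of $J_0\cap S^+$ where $\theta=0$. Its $g_0$-orbit tends to $\Omega$, so the orbit has a last point $z$ with $\theta(z)<1$. Then $z\in (J_0\cap B)\setminus U$ and $\Phi(z)>0$. Moreover $z\in\operatorname{supp}\sigma_0$, since $\nu_0$ has full support. Hence $\kappa>0$. ∎

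## 6. Proof of the theorem

By Lemma 5,
$$\chi(\delta)\,t'(\delta)=a_0(\delta)+\sum_{n\ge1}n^{p-1}b_n(\delta),$$
where $\chi\to\chi_0>0$, and where $a_0$ and each $b_n$ converge as $\delta\to0$. Since $d\delta/dc\to\lambda'(c_0)>0$, it suffices to prove the three statements for $t'(\delta)$.

**Case $D>4/3$, that is, $p<0$.** The series is dominated by $C\sum n^{p-1}$, so $t'(\delta)$ has a finite two-sided limit. Since $t$ is continuous at $0$, it is differentiable there.

**Case $D=4/3$, that is, $p=0$.** Let $\varepsilon>0$. By Lemma 6 with $u=0$, there are $N$ and $\beta>0$ such that $|b_n+\kappa H(0)|<\varepsilon$ whenever $N\le n\le\beta/|\delta|$. By the bound on $b_n$, the other terms of $\sum b_n/n$ contribute an amount that stays bounded as $\delta\to0$. Since $H(0)=2/3$,
$$\frac{t'(\delta)}{-\log|\delta|}\to-\frac{2\kappa}{3\chi_0}<0 .$$

**Case $D<4/3$, so that $0<p<1/2$.** With $n(u)=\lceil u/|\delta|\rceil$,
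$$|\delta|^p\sum_{n\ge1}n^{p-1}b_n=\int_0^\infty\bigl(n(u)|\delta|\bigr)^{p-1}\,b_{n(u)}\,du .$$
The integrand is dominated by $Cu^{p-1}e^{-u/4}$. By Lemma 6,
$$\lim_{\delta\to0^\pm}|\delta|^p\,t'(\delta)=-\frac{\kappa}{\chi_0}\,I_\pm,\qquad I_\pm=\int_0^\infty u^{p-1}H(\pm u)\,du .$$

It remains to prove that $I_+>I_->0$. Up to a constant factor, these are the integrals found in [JZ]. The first step below builds on the observation in [J2] that $I_-=0$ when $D=1$, and the elementary inequality in the second step is also used in [JZ].

Put $\ell(u)=\coth u-1/u$. Then $-\Lambda'/\Lambda=(1+3\ell)/2$, so
$$I_\pm=\frac D2\int_0^\infty u\,\bigl(1\pm3\ell(u)\bigr)\,e^{\mp Du/2}\,(\sinh u)^{-3D/2}\,du .$$

*Proof that $I_->0$.* For $u>0$, let
$$m(u)=e^{u/2}(\sinh u)^{-3/2},\qquad V(u)=(2u-1+e^{-2u})\,m(u)>0 .$$
Then $m'/m=\frac12-\frac32\coth u<0$, and differentiation gives $V'=u(1-3\ell)m$. The function $Vm^{D-1}$ is $O(u^p)$ at $0$ and tends to $0$ at $\infty$. Integrating by parts and using $D>1$, we get
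$$I_-=\frac D2\int_0^\infty V'\,m^{D-1}\,du=-\frac D2\int_0^\infty V\,(m^{D-1})'\,du>0 .$$

*Proof that $I_+>I_-$.* We have
$$I_+-I_-=D\int_0^\infty\frac{u\cosh(Du/2)}{(\sinh u)^{3D/2}}\,\bigl(3\ell(u)-\tanh(Du/2)\bigr)\,du .$$
Since $D/2<1$, it is enough to show that $3\ell(u)>\tanh u$ for $u>0$. With $y=2u$, this inequality reads $y(2+\cosh y)>3\sinh y$. It holds because
$$y(2+\cosh y)-3\sinh y=\sum_{j\ge2}\frac{2j-2}{(2j+1)!}\,y^{2j+1}>0 .$$

Thus statement 1 holds with $K^\pm=\lambda'(c_0)^{1-p}\,\kappa I_\pm/\chi_0$. This completes the proof. ∎

## References

[ADU] J. Aaronson, M. Denker, M. Urbański, *Ergodic theory for Markov fibred systems and parabolic rational maps*, Trans. Amer. Math. Soc. 337 (1993), 495–548.

[BZ] O. Bodart, M. Zinsmeister, *Quelques résultats sur la dimension de Hausdorff des ensembles de Julia des polynômes quadratiques*, Fund. Math. 151 (1996), 121–137.

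[DH] A. Douady, J. H. Hubbard, *Étude dynamique des polynômes complexes*, Publ. Math. Orsay, 1984–85.

[DU1] M. Denker, M. Urbański, *Hausdorff and conformal measures on Julia sets with a rationally indifferent periodic point*, J. London Math. Soc. 43 (1991), 107–118.

[DU2] M. Denker, M. Urbański, *Absolutely continuous invariant measures for expansive rational maps with rationally indifferent periodic points*, Forum Math. 3 (1991), 561–580.

[HZ] G. Havard, M. Zinsmeister, *Thermodynamic formalism and variations of the Hausdorff dimension of quadratic Julia sets*, Comm. Math. Phys. 210 (2000), 225–247.

[J1] L. Jaksztas, *On the derivative of the Hausdorff dimension of the quadratic Julia sets*, Trans. Amer. Math. Soc. 363 (2011), 5251–5291.

[J2] L. Jaksztas, *On the left side derivative of the Hausdorff dimension of the Julia sets for $z^2+c$ at $c=-3/4$* (results as quoted in [JZ]).

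[J3] L. Jaksztas, *On the directional derivative of the Hausdorff dimension of quadratic polynomial Julia sets at 1/4*, Nonlinearity 33 (2020), 5919–5960.

[JZ] L. Jaksztas, M. Zinsmeister, *On the derivative of the Hausdorff dimension of the Julia sets for $z^2+c$, $c\in\mathbb R$ at parabolic parameters with two petals*, Adv. Math. 363 (2020), 106981; arXiv:1712.03102.

[LSS] G. Levin, W. Shen, S. van Strien, *Transversality in the setting of hyperbolic and parabolic maps*, arXiv:1901.09941.

[Mc] C. T. McMullen, *Hausdorff dimension and conformal dynamics II: Geometrically finite rational maps*, Comment. Math. Helv. 75 (2000), 535–593.

[Mi] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[Rg] H. H. Rugh, *Intermittency and regularized Fredholm determinants*, Invent. Math. 135 (1999), 1–24.

[Ru] D. Ruelle, *Repellers for real analytic maps*, Ergodic Theory Dynam. Systems 2 (1982), 99–107.

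[Su] D. Sullivan, *Conformal dynamical systems*, in Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 725–752.

[Zd] A. Zdunik, *Parabolic orbifolds and the dimension of the maximal measure for rational maps*, Invent. Math. 99 (1990), 627–649.
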